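\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\kos}{/\!\!/}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Supp}{\operatorname{Supp}}
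\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\coker}{\operatorname{coker}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Regularity of syzygies]{Bigraded support varieties and the regularity of syzygies over complete intersection rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,\m)$ be a complete intersection of dimension $d$ and codimension $c$, let $I$ be an $\m$-primary ideal and let $M$ be a finitely generated $A$-module. We attach to $I$ and $M$ a closed subset $W$ of $Y_I\times\Pb^{c-1}$, where $Y_I$ is the special fiber of the blow-up of $I$. We prove that $\reg G_I(\Omega^i(M))$ is bounded in $i$ if every component of $W$ is contracted to a point by one of the two projections. It is unbounded, and the strong syzygetic Artin--Rees property fails, if some component of $W$ is not a product. For every other shape of $W$ both behaviors occur. It follows that boundedness holds for all $I$ if and only if $d\le1$ or $M$ has complexity at most one. We also classify the strict complete intersections over which boundedness holds for $I=\m$ and all $M$. Finally, we show that the degree of $n\mapsto\ell(\Ext^i_A(M,A/I^n))$ can take independent values for large even and large odd $i$.
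\end{abstract}
\maketitle

\section{Introduction}

Let $(A,\m,k)$ be a complete intersection of dimension $d\ge1$ and codimension $c\ge1$. Let $I$ be an $\m$-primary ideal and let $M$ be a finitely generated $A$-module, with minimal free resolution $F$ and syzygies $M_i=\Omega^i(M)$. Write $G_I(-)$ for the associated graded module. We study two properties of the pair $(I,M)$.
\begin{enumerate}
\item[(R)] The set $\{\reg G_I(M_i)\}_{i\ge0}$ is bounded.
\item[(AR)] There is an integer $h$ such that, for all $n\ge h$ and $i\ge0$,
\[ I^nF_i\cap M_{i+1}=I^{n-h}(I^hF_i\cap M_{i+1}). \]
\end{enumerate}
The weaker inclusion $I^nF_i\cap M_{i+1}\subseteq I^{n-h}M_{i+1}$ was considered by Eisenbud and Huneke \cite{EH}. It always holds, by a theorem of Aberbach, Hosry and Striuli \cite{AHS}. Puthenpurakal introduced (AR), the \emph{strong syzygetic Artin--Rees property}, and showed that it follows from (R) \cite[1.8]{P}. He proved (R) for maximal Cohen--Macaulay (MCM) modules satisfying
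\begin{equation}\label{old}
\dim\bigl(\V(M)\cap\V^\infty(I)\bigr)\le1,
\end{equation}
see \cite[1.4, 1.5]{P}. Here $\V(M)$ is the support variety of $M$, and $\V^\infty(I)=\V(I^n)$ for $n\gg0$. For $I=\m$ and modules of complexity two, Puthenpurakal and Sahoo \cite{PS} proved (R) under a numerical condition on Hilbert coefficients.

A related invariant is the degree $\psi_i^I(M)$ of the polynomial type function $n\mapsto\ell(\Ext^i_A(M,A/I^n))$; the zero polynomial has degree $-\infty$. By \cite[1.1, 1.3]{P}, for $j=0,1$ the number $\psi^I_{2i+j}(M)$ has a constant value $r_j^I(M)$ for $i\gg0$, and $r^I(M)=\max\{r_0^I(M),r_1^I(M)\}$ depends on $M$ only through $\V(M)$.

The obvious question is whether (R) and (AR) hold with no hypothesis at all. We show that they do not, even for $I=\m$, and we find the best possible replacement for \eqref{old} in terms of supports.

\begin{para}\label{defW}
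Let $\R=A[Iu]$ be the Rees algebra and put $Y_I=\Proj(\R/\m\R)$. The module $\bigoplus_{i,n}\Ext^i_A(M,I^n)$ is finitely generated over $\R[t_1,\dots,t_c]$, where the $t_j$ are the Eisenbud operators. Its reduction modulo $\m$ has a support
\[ W_I(M)\subseteq Y_I\times\Pb^{c-1}, \]
which we take over the algebraic closure of $k$. Let $p$ and $q$ be the first and second projections. Call a closed subset of such a product a \emph{cross} if each of its irreducible components is mapped to a point by $p$ or by $q$. Call it \emph{rectangular} if each of its irreducible components is a product. Every cross is rectangular.
\end{para}

Our main result is the following.

\begin{theorem}\label{main}
With notation as in \ref{defW}:
\begin{enumerate}[\rm(1)]
\item If $W_I(M)$ is a cross, then {\rm(R)} and {\rm(AR)} hold.
\item If $W_I(M)$ is not rectangular, then {\rm(R)} and {\rm(AR)} fail.
\end{enumerate}
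\end{theorem}

By Corollary \ref{proj}, condition \eqref{old} says that $q(W_I(M))$ is finite, and the condition $r^I(M)\le0$ says that $p(W_I(M))$ is finite. Either one makes $W_I(M)$ a cross, and there are crosses satisfying neither. The case $r^I(M)\le0$ is announced in the abstract of \cite{P}, but the theorems of that paper assume \eqref{old}.

The next result shows that all these cases occur, and that neither part of Theorem \ref{main} can be improved, over any given ring and for any given module. Let $\Zc(M)\subseteq\Pb^{c-1}$ be the projectivization of $\V(M)$.

\begin{theorem}\label{sharp}
Assume that $A$ is complete, $k$ is algebraically closed and $d\ge2$. Let $M$ be a finitely generated $A$-module and let $W\subseteq\Pb^{d-1}\times\Zc(M)$ be any closed subset. Then there is an $\m$-primary ideal $I$ with $(Y_I)_{\rm red}=\Pb^{d-1}$ and $W_I(M)=W$. Moreover:
\begin{enumerate}[\rm(1)]
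\item If $W$ is not a cross, $I$ can be chosen so that {\rm(R)} and {\rm(AR)} fail.
\item If $W$ is rectangular, $I$ can be chosen so that {\rm(R)} and {\rm(AR)} hold.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{allI}
For a finitely generated module $M$ over any complete intersection of dimension $d$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $d\le1$, or the complexity $\cx M$ is at most $1$;
\item {\rm(R)} holds for every $\m$-primary ideal;
\item {\rm(AR)} holds for every $\m$-primary ideal.
\end{enumerate}
\end{corollary}

The set $W_\m(M)$ is always a product (Remark \ref{maxW}), so the maximal ideal needs a separate argument. Recall that $A$ is a \emph{strict} complete intersection if $G_\m(A)$ is a complete intersection.

\begin{theorem}\label{max}
Let $A=Q/(f_1,\dots,f_c)$, where $(Q,\n)$ is a complete regular local ring with algebraically closed residue field and $f_1,\dots,f_c\in\n^2$ is a regular sequence. Let $d\ge2$ and $I=\m$.
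\begin{enumerate}[\rm(1)]
\item If the initial forms $f_j^*$ are a regular sequence and at most one of them has degree $\ge3$, then {\rm(R)} holds for every $M$.
\item If two of the $f_j$ lie in $\n^3$, then {\rm(AR)} fails for some MCM module $M$.
\end{enumerate}
In particular, if $A$ is strict, then {\rm(R)} holds for all $M$ if and only if {\rm(AR)} does, if and only if at most one minimal relation of $G_\m(A)$ has degree $\ge3$.
\end{theorem}

We next turn to the degrees. Corollary \ref{proj} gives the formula $r^I(M)=\dim p(W_I(M))$. The two numbers of which $r^I(M)$ is the maximum turn out to be unrelated.

\begin{theorem}\label{parity}
For every $d\ge3$ there are a complete intersection $A$ of dimension $d$ and codimension $2$ and an MCM $A$-module $M$ such that every pair in $\{-\infty,0,1,\dots,d-1\}^2$ equals $(r_0^I(M),r_1^I(M))$ for some $\m$-primary ideal $I$.
\end{theorem}

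As an application of our construction of ideals, Example \ref{hilb} gives a negative answer to a question from \cite{PS} on the growth of the Hilbert coefficients of the $M_i$.

The closest earlier work on the negative side is that of Chardin, Ghosh and Nemati \cite{CGN}. For graded modules over a graded complete intersection, they prove that $\reg\Tor_i(M,N)$ is eventually linear for each parity of $i$ when these Tor modules have dimension at most one. They also show by examples that it can grow faster, or erratically, in higher dimension. Their theorem is a graded counterpart of the case $r^I(M)\le0$. The mechanism of their first example, an operator of the shape $X_1t_1+X_2t_2$ whose kernel on Tor is generated in high degree, also underlies our counterexamples. What we add is the criterion in terms of $W$ and the realization of such behavior by the powers of one ideal.

Two cases are left open. We give no test for an individual pair whose variety is rectangular but not a cross; by Theorem \ref{sharp}, such a test must use more than $W_I(M)$. We also do not classify the non-strict complete intersections as in Theorem \ref{max}.

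Section 2 collects preliminaries and Section 3 computes the fibers of $W_I(M)$. Theorem \ref{main} is proved in Section 4. In Section 5 we construct ideals and prove Theorem \ref{sharp} and Corollary \ref{allI}. Theorems \ref{max} and \ref{parity} are proved in Sections 6 and 7. Section 8 contains examples.

\section{Preliminaries}

\begin{para}\label{reduce}
Write $\widehat A=Q/(f_1,\dots,f_c)$, with $(Q,\n)$ regular and $f_1,\dots,f_c\in\n^2$ a regular sequence. There is a flat local extension $Q\to Q'$ such that $Q'$ is complete, $\n Q'$ is its maximal ideal, and its residue field is $\ov k$. Passing to $Q'/(f_1,\dots,f_c)$ affects neither (R), (AR) nor the numbers $\psi_i^I(M)$. So, except in the proof of Corollary \ref{allI}, we assume that $A=Q/(f_1,\dots,f_c)$ is complete and $k=\ov k$. We identify varieties with their sets of closed points.

Replacing $M$ by a syzygy does not affect (R), (AR), $W_I(M)$ or $r^I(M)$, so we assume in the proofs that $M$ is MCM. Then $\Tor_i^A(M,N)=\Ext^i_A(M,N)=0$ for $i\ge1$ whenever $N$ has finite projective dimension.
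\end{para}

\begin{para}\label{shamash}
Every complex of free $A$-modules carries Eisenbud operators $t_1,\dots,t_c$ of cohomological degree $2$. Up to homotopy they commute with each other and with all chain maps \cite[\S1]{E}. Hence $\Ext^*_A(M,N)$ is a graded module over $A[t]=A[t_1,\dots,t_c]$, and the action can be computed on a free resolution of either argument.

Let $\Gamma=\bigoplus_{\alpha\in\mathbb N^c}At^{-\alpha}$ be the graded dual of $A[t]$, and let $\Gamma_a$ be the span of the $t^{-\alpha}$ with $|\alpha|=a$. Let $P$ be a finite $Q$-free resolution of $M$. By \cite[7.1, 7.2]{E} there are endomorphisms $\sigma_\alpha$ of $P$, of homological degree $2|\alpha|-1$, such that $\sigma_0$ is the differential and
\begin{equation}\label{htpy}
\Bigl(\sum_\alpha\sigma_\alpha t^\alpha\Bigr)^2=\sum_jf_jt_j .
\end{equation}
Furthermore $P\otimes_Q\Gamma$, with differential $\sum\sigma_\alpha\otimes t^\alpha$, is an $A$-free resolution of $M$ whose Eisenbud operators are the multiplications by the $t_j$.
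\end{para}

\begin{para}\label{AB}
Let $\Zc(M,N)\subseteq\Pb^{c-1}$ be the support of $\Ext_A^*(M,N)\otimes k$, so that $\Zc(M)=\Zc(M,k)$. We use the following results of Avramov and Buchweitz \cite[2.5, 5.6]{AB}.
\begin{enumerate}[\rm(a)]
\item $\Zc(M,N)=\Zc(M)\cap\Zc(N)$, and $\dim\V(M)=\cx M$.
\item A point $a$ lies outside $\Zc(M)$ if and only if $M$ has finite projective dimension over $Q_a=Q/(\sum a_jf_j)$, where the coordinates of $a$ are lifted to $Q$.
\end{enumerate}
These statements extend to complexes with finitely generated total homology, since such a complex differs from a shifted module by a perfect complex. As $\RHom_A(M,A)$ is a shift of $\RHom_{Q_a}(M,Q_a)$, (b) gives
\begin{enumerate}[\rm(c)]
\item $\Zc(\RHom_A(M,A))=\Zc(M)$.
\end{enumerate}
\end{para}

\begin{para}\label{bounded}
For a finitely generated graded $\R$-module $X$ put $H^j(X)=H^j_{\R_+}(X)$ and
\[ a(X)=\sup\{n\mid H^j(X)_n\ne0\text{ for some }j\}. \]
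Since $I$ has a reduction generated by $d$ elements, $H^j(X)=0$ for $j>d$. So $a(X)\le\reg X\le a(X)+d$. Also $X$ is generated in degrees $\le\reg X$; see \cite[Chapter 16]{BS}. We call a family $(X_i)$ \emph{bounded} if $\sup_i a(X_i)<\infty$, and use the same word over other standard graded rings. If two terms in a family of short exact sequences are bounded, so is the third.

Consider the graded $\R$-modules
\[ R_i=\bigoplus_{n\ge0}I^nM_iu^n,\qquad Z_i=\bigoplus_{n\ge0}(I^nF_i\cap M_{i+1})u^n,\qquad T_i=Z_i/R_{i+1}. \]
There are exact sequences $0\to Z_i\to F_i\otimes\R\to R_i\to0$, and $T_i=\Tor_i^A(M,\R)$ for $i\ge1$. If $I=\m$, then $uR_{i+1}\subseteq Z_i$ because $F$ is minimal, and we put $T_i'=Z_i/uR_{i+1}$.
\end{para}

\begin{lemma}\label{translate}
\begin{enumerate}[\rm(1)]
\item {\rm(R)} holds if and only if $(T_i)$ is bounded.
\item If $I=\m$ and $(T_i')$ is bounded, then {\rm(R)} holds.
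\item {\rm(AR)} holds if and only if the $T_i$ are generated in degrees $\le h$, for some $h$ independent of $i$. In particular {\rm(R)} implies {\rm(AR)}.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $0\to(R_i)_{\ge1}(1)\to R_i\to G_I(M_i)\to0$ gives, for $n\ge0$, exact sequences
\[ H^j(R_i)_{n+1}\to H^j(R_i)_n\to H^j(G_I(M_i))_n\to H^{j+1}(R_i)_{n+1}. \]
As $H^j(R_i)_n=0$ for $n\gg0$, it follows that (R) is equivalent to the boundedness of $(R_i)$. In that case $(Z_i)$ and $(T_i)$ are bounded as well.

Conversely, suppose that $(T_i)$ is bounded and put $\epsilon=0$, or that $(T_i')$ is bounded and put $\epsilon=1$. There is $h$ such that
\[ H^j(R_i)_n\cong H^{j+1}(Z_i)_n\cong H^{j+1}(R_{i+1})_{n-\epsilon} \]
for all $i,j$ and all $n>h$. Applying this $d+1$ times gives $H^j(R_i)_n=0$ for $n>h+d$. This proves (1) and (2).

Property (AR) says that the $Z_i$ are generated in bounded degrees. As $R_{i+1}$ is generated in degree $0$, (3) follows.
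\end{proof}

\section{Some properties of $W_I(M)$}

\begin{para}\label{general}
Let $S$ be a Noetherian standard graded algebra over a quotient of $A$, and put $Y_S=\Proj(S/\m S)$. Let $N$ be a finitely generated graded $S$-module. By \ref{shamash}, the bigraded module
\[ \Ec(M,N)=\bigoplus_{i,n}\Ext^i_A(M,N_n) \]
is the cohomology of $\Hom_Q(P,N)[t]$. So it is finitely generated over $S[t]$, a fact due to Puthenpurakal \cite[1.1]{Pfg}. Let $W(M,N)\subseteq Y_S\times\Pb^{c-1}$ be the support of $\Ec(M,N)\otimes_Ak$. Thus $W_I(M)=W(M,\R)$.

We will use the following consequence of Nakayama's lemma. For a finitely generated module $E$ over a Noetherian ring and an element $\beta$ of that ring, an exact sequence $0\to E/\beta E\to E'\to(0:_E\beta)\to0$ forces
\begin{equation}\label{nak}
\Supp E'=\Supp E\cap V(\beta).
\end{equation}
\end{para}

\begin{para}\label{Ly}
Fix $y\in Y_S$ and choose $x\in S_1$ not vanishing at $y$. Let $O=S_{(x)}$ be the degree zero part of $S_x$, and let $\m_y=(z_1,\dots,z_s)\subset O$ be the maximal ideal of $y$. Let $L_y$ be the Koszul complex $K(z_1,\dots,z_s;N_{(x)})$. Its homology is finite dimensional over $O/\m_y=k$. We view $L_y$ as a complex of $A$-modules.
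\end{para}

\begin{lemma}\label{fiber}
The fiber of $W(M,N)$ over $y$ is $\Zc(M)\cap\Zc(L_y)$.
\end{lemma}

\begin{proof}
We have $\Ext_A^*(M,N_{(x)})=\Ec(M,N)_{(x)}$. By \eqref{nak}, applied $s$ times, the support of $\Ext^*_A(M,L_y)$ over $O[t]$ is $\Supp\Ec(M,N)_{(x)}\cap V(\m_y)$. This set defines the fiber in question. But $\m_y$ kills $\Ext_A^*(M,L_y)$, so this is a $k[t]$-module, and its support in $\Pb^{c-1}$ is $\Zc(M,L_y)$. Now use \ref{AB}(a).
\end{proof}

\begin{corollary}\label{proj}
We have $W_I(M)=W_I(k)\cap(Y_I\times\Zc(M))$. With $\dim\emptyset=-\infty$,
\[ \dim p(W_I(M))=r^I(M),\qquad q(W_I(M))=\Zc(M)\cap\Zc(I^n)\quad\text{for }n\gg0. \]
\end{corollary}

\begin{proof}
The first formula follows from Lemma \ref{fiber}. Since $\Ec=\Ec(M,\R)$ is finitely generated, $q(W_I(M))$ is the support of $\Ext_A^*(M,I^n)\otimes k$ for $n\gg0$. Likewise $p(W_I(M))$ is the support of $(\Ec^i\oplus\Ec^{i+1})\otimes k$ for $i\gg0$, where $\Ec^i$ is the part of cohomological degree $i$. For $i\ge1$ the components of $\Ec^{i+1}$ are the finite length modules $\Ext^i_A(M,A/I^n)$. So the support of $\Ec^{i+1}$ in $Y_I$ has dimension $\psi_i^I(M)$.
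\end{proof}

\begin{remark}\label{maxW}
If $I=\m$, we may take for $z_1$ a generator of $\m O$, which is a nonzerodivisor. Then $L_y$ is quasi-isomorphic to a complex of $k$-vector spaces, and its homology is nonzero. Hence $W_\m(M)=Y_\m\times\Zc(M)$.
\end{remark}

\section{Proof of Theorem \ref{main}}

We need a lemma on families supported in dimension one. Let $\fa\subseteq\R$ be a homogeneous ideal and let $x\in\R_1$ satisfy $\R_+\subseteq\sqrt{\fa+(x)}$. Call a family of finitely generated graded $\R$-modules \emph{small} if it is bounded and one power of $\fa$ kills all its members.

\begin{lemma}\label{small}
Let $\phi_i\colon X_i\to X_i'$ be graded homomorphisms, with $(X_i)$ bounded and $(X_i')$ small. Then the images and the cokernels of the $\phi_i$ are small, and the kernels are bounded.
\end{lemma}

\begin{proof}
Let $J_i$ be the image of $\phi_i$. There are $h$ and $e$, independent of $i$, such that $J_i$ is a quotient of a finite sum of modules $(\R/\fa^e)(-l)$ with $l\le h$. On modules killed by $\fa^e$ we have $H^j=H^j_{(x)}$. So $H^j$ vanishes on them for $j\ge2$, and $H^1$ is right exact. Hence $H^1(J_i)$ vanishes in degrees $>h+a(\R/\fa^e)$. Also $H^0(J_i)\subseteq H^0(X_i')$. Thus $(J_i)$ is small, and the other assertions follow from \ref{bounded}.
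\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Lemma \ref{translate} it suffices to show that $(T_i)$ is bounded.

\emph{Step 1: a spectral sequence.} In \ref{shamash} take $P$ of length $c$. Give $\Xc=P\otimes_Q\R[t]$ the differential $\sum\sigma_\alpha\otimes t^\alpha$, placing $P_j$ in cohomological degree $-j$. Put $E=H(\Xc)$.

After renumbering, $\Hom_Q(P,Q)$ is a resolution of $\Ext_Q^c(M,Q)\cong M^*$, where $M^*=\Hom_A(M,A)$. The transposes of the $\sigma_\alpha$ again satisfy \eqref{htpy}. Therefore $E$ is a shift of $\Ec(M^*,\R)$. By \ref{AB}(c) and Corollary \ref{proj}, the support of $E\otimes_A k$ is $W_I(M)$.

Put $\ft=(t_1,\dots,t_c)$ and tensor $\Xc$ with the \v Cech complex on $t_1,\dots,t_c$. As $\Xc$ is free over $\R[t]$, we have $H_\ft^j(\Xc)=0$ for $j\ne c$. Also $H^c_\ft(\Xc)$ is a shift of $(P\otimes_Q\Gamma)\otimes_A\R$, whose homology is $\Tor^A(M,\R)$. The double complex has finitely many columns, so we get a convergent spectral sequence of graded $\R$-modules
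\begin{equation}\label{ss}
E_2^{j,l}=H^j_\ft(E)^l\ \Longrightarrow\ \Tor^A_{-j-l-c}(M,\R),\qquad0\le j\le c.
\end{equation}
The superscript $l$ denotes cohomological degree. By Serre's finiteness theorem each $H^j_\ft(E)^l$ is finitely generated over $\R$, and is zero for $l\gg0$. We regard each column as a family indexed by $l$.

\emph{Step 2: splitting the cross.} Choose finite sets $Y_0\subseteq Y_I$ and $V_0\subseteq\Pb^{c-1}$ with $W_I(M)\subseteq p^{-1}(Y_0)\cup q^{-1}(V_0)$. Let $\fa_0\subseteq\R_+$ and $\fb_0\subseteq\ft A[t]$ be the ideals generated by the forms of positive degree that vanish on $Y_0$ and on $V_0$, respectively. A power of $\fa_0\fb_0$ kills $E/\m E$. The module $\ft E$ is finitely generated and has components of finite length, so a power of $\m$ kills it. Hence $\fa\fb E=0$ for suitable powers $\fa$ of $\fa_0$ and $\fb$ of $\fb_0$.

Choose $x\in\R_1$ vanishing at no point of $Y_0$, and a linear form $\chi\in A[t]$ vanishing at no point of $V_0$. By Nakayama's lemma, $\R_+\subseteq\sqrt{\fa+(x)}$ and $\ft\subseteq\sqrt{\fb+(\chi)}$. Put $E'=\fb E$ and $E''=E/\fb E$.

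The module $E'$ is killed by $\fa$. So the kernel and cokernel of $x$ on $E'$ are finitely generated and killed by a power of $\R_+$. Thus there is $n_0$ such that $x\colon E'_n\to E'_{n+1}$ is bijective for $n\ge n_0$, where $n$ is the Rees degree. The same is then true of every $H^j_\ft(E')^l$. Computing local cohomology with the \v Cech complex on $x$, we get $a(H^j_\ft(E')^l)<n_0$. So $H^j_\ft(E')$ is small for every $j$.

The module $E''$ is killed by $\fb$, so $H^j_\ft(E'')=H^j_{(\chi)}(E'')$. This vanishes for $j\ge2$, and has finitely many nonzero members for $j=0$. For $l\ll0$ we have $H^1_\ft(E'')^l=(E''_\chi)^l$, which depends only on the parity of $l$. So $H^j_\ft(E'')$ is bounded for every $j$.

\emph{Step 3: conclusion.} We have $H^j_\ft(E)\cong H^j_\ft(E')$ for $j\ge3$, and an exact sequence
\[ H^0_\ft(E'')\to H^1_\ft(E')\to H^1_\ft(E)\to H^1_\ft(E'')\to H^2_\ft(E')\to H^2_\ft(E)\to0. \]
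By Lemma \ref{small}, the family $H^1_\ft(E)$ is bounded and $H^j_\ft(E)$ is small for $j\ge2$. The family $H^0_\ft(E)$ has finitely many nonzero members.

Every differential of \eqref{ss}, from the second page on, lands in a column $j\ge2$. By Lemma \ref{small} and induction, on each page all columns are bounded and those with $j\ge2$ are small. The sequence stops after finitely many pages, and each $T_i$ with $i\ge1$ is filtered by $c+1$ terms of the last page. So $(T_i)$ is bounded.
\end{proof}

By Lemma \ref{translate}(3), Theorem \ref{main}(2) is the case $N=\R$ of the following result.

\begin{proposition}\label{necessary}
In \ref{general}, assume that $N=S=\R$ or that the components of $N$ have finite length. Suppose there are $h\ge1$ and $i_0\ge1$ such that the $S$-module $\Tor_i^A(M,N)$ is generated in degrees $\le h$ for all $i\ge i_0$. Then $W(M,N)$ is rectangular.
\end{proposition}

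\begin{proof}
Write $W=W(M,N)$ and $T_i=\Tor_i^A(M,N)$. Let $(-)^\dagger$ denote Matlis duality over $A$, and put
\[ J=\bigoplus_{i\ge i_0}\Hom_A((T_i)_h,k). \]
If $N_h$ has finite length, then $J$ embeds in $\Ext_A^*(M,N_h^\dagger)$. If $N=\R$, it embeds in a shift of $\Ext^*_A(M,(A/I^h)^\dagger)$. In both cases $J$ is a finitely generated graded $k[t]$-module.

Fix $y\in Y_S$ and use the notation of \ref{Ly}. Let $(-)^\vee$ denote the $O$-linear dual with values in the injective hull of $O/\m_y$. For $0\le j\le s$ consider the graded $O[t]$-module
\[ D_j=\bigoplus_i\Tor_i^A\bigl(M,K(z_1,\dots,z_j;N_{(x)})\bigr)^\vee. \]
Each of its elements is killed by a power of $\m_y$. Put $D=(0:_{D_0}\m_y)$.

\emph{Claim: the support of the $k[t]$-module $D$ in $\Pb^{c-1}$ is the fiber $W_y$.} Since $D_0$ is $\m_y$-torsion, $D$ and $D_0$ have the same support over $O[t]$. There are exact sequences
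\[ 0\to D_{j-1}/z_jD_{j-1}\to D_j\to(0:_{D_{j-1}}z_j)\to0, \]
and $z_j$ is locally nilpotent on $D_{j-1}$. So all the $D_j$ have the same support. Now $\Tor^A(M,L_y)$ is killed by $\m_y$, so $D_s$ is its graded $k$-dual, namely $\Ext_A^*(M,L_y^\dagger)$. By local duality, $L_y^\dagger$ is a shift of $\RHom_A(L_y,A)$. The claim follows from \ref{AB}(a),(c) and Lemma \ref{fiber}.

The component of $D$ in degree $i$ is the $k$-dual of $(T_i)_{(x)}/\m_y(T_i)_{(x)}$. For $i\ge i_0$ the map
\[ (T_i)_h\to(T_i)_{(x)}/\m_y(T_i)_{(x)},\qquad\xi\mapsto\xi/x^h, \]
is surjective, by the hypothesis and because $O=A+\m_y$. These maps commute with the $t_j$. So $D^{\ge i_0}$ embeds in $J$. By the claim, each irreducible component of $W_y$ is $V(\mathfrak p)$ for some $\mathfrak p\in\Ass J$.

The finite set $\Ass J$ does not depend on $y$. Hence
\[ W=\bigcup_{\mathfrak p\in\Ass J}Y_{\mathfrak p}\times V(\mathfrak p),\qquad\text{where }Y_{\mathfrak p}=\{y\mid V(\mathfrak p)\subseteq W_y\}. \]
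Each $Y_{\mathfrak p}$ is closed, so $W$ is rectangular.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

\begin{para}\label{setB}
In this section $d\ge2$. Let $\fw=(w_1,\dots,w_d)$ be any parameter ideal of $A$. Put $\ov A=A/\fw$ and $B=\ov A[X_1,\dots,X_d]$, so that $Y_B=\Pb^{d-1}$. The components of $B$ have finite projective dimension over $A$.
\end{para}

We first construct $B$-modules with prescribed variety. The method is a bigraded form of the one used in \cite{AI,B} to realize support varieties.

\begin{para}\label{cone}
Let $\ov Q$ be the quotient of $Q$ by lifts of the $w_j$. Then $B$ is the quotient of $\ov Q[X]$ by the regular sequence $f_1,\dots,f_c$. Let $U$ be a finitely generated graded $B$-module, with a graded resolution $G$ by finite free $B$-modules. Then $G$ has $B$-linear Eisenbud operators of internal degree $0$. Since $\Ext^*_A(M,U_n)=\Ext^*_{\ov A}(M/\fw M,U_n)$ compatibly with the operators, they induce the $t_j$ on $\Ec(M,U)$.

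So a form $\beta\in B[t]$, of degree $a$ in $X$ and degree $b$ in $t$, gives a chain map $G(-a)\to G[2b]$ that induces multiplication by $\beta$. Its cone has bounded homology. Let $U\kos\beta$ be the cokernel of a differential of the cone, in a degree above all its homology. Up to a shift, the cone and $U\kos\beta$ have the same Ext and Tor with $M$ in large degrees. By \eqref{nak},
\[ W(M,U\kos\beta)=W(M,U)\cap V(\beta). \]
\end{para}

\begin{lemma}\label{module}
For every closed $W\subseteq\Pb^{d-1}\times\Zc(M)$ there is a finitely generated graded $B$-module $U$ with $W(M,U)=W$. If $W$ is rectangular, then $U$ can be chosen so that the family $(\Tor_i^A(M,U))_i$ is bounded.
\end{lemma}

\begin{proof}
We have $W(M,k[X])=\Pb^{d-1}\times\Zc(M)$. Applying \ref{cone} successively to equations of $W$ proves the first assertion.

For the second, by taking direct sums we may assume that $W=Y\times V$. Let $H$ be the homogeneous coordinate ring of $Y$. Starting from $H$, apply \ref{cone} to forms in $\ov A[t]$ that define $V$. The result $U$ has $W(M,U)=W$.

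Let $\mathcal F$ be the class of graded $B$-modules having a finite filtration with all factors isomorphic to $H$. It is closed under kernels and cokernels of maps of degree $0$, by the following argument of Ringel \cite{Ri}. A nonzero endomorphism of $H$ of degree $0$ is an isomorphism. So a nonzero map from $H$ to a member of $\mathcal F$ is injective with cokernel in $\mathcal F$, as one sees from the first step of the filtration that contains its image. Now induct on the length of the filtration of the source.

We have $\Tor_i^A(M,H)=\Tor_i^A(M,k)\otimes_kH\in\mathcal F$, and the chain maps used to build $U$ have internal degree $0$. By the long exact sequences, $\Tor^A_i(M,U)\in\mathcal F$ for $i\gg0$. So $a(\Tor_i^A(M,U))\le a(H)$ for $i\gg0$.
\end{proof}

Next we show that every graded $B$-module is imitated by the powers of an ideal. Write $B^{(m)}$ for the $m$th Veronese subring.

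\begin{proposition}\label{realize}
Let $U$ be a finitely generated graded $B$-module. There are an $\m$-primary ideal $I$, integers $m\ge1$ and $m_0$, and a standard graded subalgebra $\R'\subseteq\R$ with $\R'/\fw\R'=B^{(m)}$, having the following properties.
\begin{enumerate}[\rm(1)]
\item $\R$ is generated over $\R'$ in degrees $\le1$, and $(Y_I)_{\rm red}=Y_{\R'}=\Pb^{d-1}$.
\item For every MCM module $M$ and all $n\ge1$, $i\ge2$, there are isomorphisms
\begin{align*}
\Ext^i_A(M,I^n)&\cong\Ext_A^{i-1}(M,U_{mn+m_0}),\\
\Tor_i^A(M,I^n)&\cong\Tor^A_{i+1}(M,U_{mn+m_0}),
\end{align*}
compatible with the action of $\R'[t]$.
\end{enumerate}
In particular $W_I(M)=W(M,U)$.
\end{proposition}

\begin{proof}
Let $U'$ be a first syzygy of $U$ over $B$. Shift the grading so that $U'$ lies in a sum of modules $B(-a)$ with $a\ge0$. Multiplication by $X_1^a$ embeds $B(-a)$ in $B$, so $U'\subseteq B^{s+1}$ for some $s\ge0$. It suffices to construct $I$ with exact sequences
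\begin{equation}\label{ses}
0\to\fc_{mn}\to I^n\to U'_{mn-1}\to0\qquad(n\ge1),
\end{equation}
compatible with $\R'$, in which the $\fc_{mn}$ have finite projective dimension. Then (2) follows from \ref{reduce}.

Put $b=2s+4$, $e=d(b-1)-s$ and $\q=(w_1^b,\dots,w_d^b)$. A monomial in the $w_j$ of degree $>d(b-1)+b$ lies in $\q^2$. Since $d\ge2$, we have $2e\ge d(b-1)+b+2>2b$. Hence
\begin{equation}\label{square}
\fw^{2e}\subseteq\fw\q^2.
\end{equation}
For $n\ge1$ define
\[ \fb_n=\q^n+\fw^e\q^{n-1},\qquad\fc_n=\q^n+\fw^{e+1}\q^{n-1}. \]
The quotient of $\Z[x_1,\dots,x_d]$ by a monomial ideal containing a power of each variable is filtered by copies of $\Z$. As $w_1,\dots,w_d$ is a regular sequence, the base change $x_j\mapsto w_j$ is exact on such modules. Two facts follow. First, $A/\fc_n$ is filtered by copies of $\ov A$, so $\fc_n$ has finite projective dimension. Second, $\fb_n/\fc_n$ is free over $\ov A$ on the monomials
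\[ w^{\alpha+b\gamma}\qquad\text{with }|\gamma|=n-1,\quad|\alpha|=e,\quad0\le\alpha_j<b. \]
The number of possible $\alpha$ is $\rho=\binom{s+d-1}{d-1}\ge s+1$. Thus $\fb_n/\fc_n=(B^\rho)_{n-1}$, with $w_j^b$ acting as $X_j$. We regard $U'$ as a submodule of $B^\rho$.

Choose $m$ such that $U'$ is generated in degrees $\le m-1$. Let $I$ be the preimage of $U'_{m-1}$ in $\fb_m$, and let $\R'=A[\q^mu]$. Then $I=\q^m+K$ with $K\subseteq\fw^e\q^{m-1}$. By \eqref{square} we have $K^2\subseteq\fw\q^{2m}$, so $I^n=\q^{m(n-1)}I$. This ideal lies between $\fc_{mn}$ and $\fb_{mn}$, and its image in their quotient is $B_{m(n-1)}U'_{m-1}=U'_{mn-1}$. This gives \eqref{ses}.

Finally, $Ku$ is nilpotent in $\R/\m\R$. So the domain $\R'/\m\R'=k[X]^{(m)}$ maps onto $(\R/\m\R)_{\rm red}$. Both rings have dimension $d$, so the map is an isomorphism. This proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
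Lemma \ref{module} and Proposition \ref{realize} give an ideal $I$ with $W_I(M)=W$.

If $W$ is rectangular, take $U$ as in the second part of Lemma \ref{module}. Local cohomology commutes with taking Veronese pieces, and $\R'_+\R$ has the same radical as $\R_+$. So $(T_i)$ is bounded, and (2) follows from Lemma \ref{translate}.

Suppose that $W$ is not a cross. Then some irreducible component of $W$ contains two points with different images under both $p$ and $q$. An irreducible curve $C\subseteq W$ through these points is not a product. Choose $U_1$ and $U_2$ with $W(M,U_1)=W$ and $W(M,U_2)=C$, and apply Proposition \ref{realize} to $U_1\oplus U_2$. Then $W_I(M)=W$.

If (AR) held, the $T_i$ would be generated in bounded degrees over $\R$, hence over $\R'$. So would their direct summands $\Tor^A_{i+1}(M,N)$, where $N=\bigoplus_{n\ge1}(U_2)_{mn+m_0}$. Since $W(M,N)=C$, this contradicts Proposition \ref{necessary}. This proves (1).
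\end{proof}

\begin{proof}[Proof of Corollary \ref{allI}]
There is nothing to prove if $d=0$ or $A$ is regular. Under (i), one of $Y_I$ and $\Zc(M)$ is finite, so $W_I(M)$ is a cross and (ii) holds. Lemma \ref{translate} shows that (ii) implies (iii).

Now let $d\ge2$ and $\cx M\ge2$. Every $\m$-primary ideal of $\widehat A$ is extended from $A$, so we may assume that $A$ is complete, with arbitrary residue field. Choose forms $\beta_1,\beta_2\in\ov A[t]$ of equal degree whose images in $k[t]$ are part of a system of parameters for $\Ext_A^*(M,k)$. Let $I$ be the ideal attached by Proposition \ref{realize} to $k[X]\kos(X_1\beta_1+X_2\beta_2)$. These constructions do not require $k=\ov k$, and they commute with the extension in \ref{reduce}.

The fiber of $W_I(M)$ over $(1:\lambda:0:\cdots:0)$ is therefore $\Zc(M)\cap V(\beta_1+\lambda\beta_2)$. These fibers are nonempty, and any two meet in a set of smaller dimension, so they are distinct. A rectangular set has only finitely many distinct fibers. By Theorem \ref{main}(2), (AR) fails.
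\end{proof}

\section{Proof of Theorem \ref{max}}

In this section $I=\m$. A complex $K$ of free modules over a local ring is \emph{minimal} if its differential has entries in the maximal ideal. Its \emph{linear part} $\lin K$ is the complex over the associated graded ring obtained by replacing each entry by its class modulo the square of the maximal ideal. Herzog and Iyengar \cite[5.9, 5.10]{HI} proved that, over a complete intersection with Koszul associated graded ring, the linear part of the minimal resolution of any finitely generated module is exact in large degrees.

\begin{proof}[Proof of Theorem \ref{max}(1)]
Assume that $f_1^*,\dots,f_{c-1}^*$ are quadrics. For general $a_j$, the operator $\chi=t_c-\sum_{j<c}a_jt_j$ is injective on $\Ext^i_A(M,k)$ for $i\gg0$. We have
\[ \sum_jf_jt_j=\sum_{j<c}(f_j+a_jf_c)t_j+f_c\chi. \]
Replacing $f_j$ by $f_j+a_jf_c$ for $j<c$ preserves the hypotheses, so we may assume that $\chi=t_c$. Put $A_0=Q/(f_1,\dots,f_{c-1})$. Its associated graded ring $G_0$ is a complete intersection of quadrics, hence Koszul. The form $f_c^*$ is regular on $G_0$, and $G_\m(A)=G_0/(f_c^*)$.

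Lift $F$ to a sequence $(\widetilde F,\widetilde\partial)$ of free $A_0$-modules and write $\widetilde\partial^2=f_c\widetilde\chi$. Then $\widetilde\chi$ lifts $\chi$. It commutes with $\widetilde\partial$, because $f_c$ is regular on $A_0$. By Nakayama's lemma it is surjective in large degrees. So in large degrees $K=\ker\widetilde\chi$ is a minimal complex of free $A_0$-modules, and with $\ov K=K/f_cK$ we have split exact sequences
\begin{equation}\label{split}
0\to\ov K_i\to F_i\xrightarrow{\ \chi\ }F_{i-2}\to0.
\end{equation}
Hence $\ov K$ is exact in large degrees, and by Nakayama's lemma so is $K$. By the theorem of Herzog and Iyengar, $\lin K$ is exact in large degrees. So is $\lin\ov K=\lin K/f_c^*\lin K$, since $f_c^*$ is regular on $G_0$.

Let $i\gg0$ and $n\ge1$, and let $z\in\m^n\ov K_i$ be a cycle. Using the exactness of $\lin\ov K$ repeatedly, we find $z\in\partial(\m^{n-1}\ov K_{i+1})+\m^j\ov K_i$ for all $j$. By Krull's theorem, $z\in\partial(\m^{n-1}\ov K_{i+1})$. So the complex $(\ov K\otimes\R,u\partial)$ has no homology in large homological degrees and positive internal degrees.

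The homology of $(F\otimes\R,u\partial)$ in degree $i\ge1$ is $T_i'$. The long exact sequence obtained from \eqref{split} now gives $(T_i')_{\ge1}\cong(T_{i-2}')_{\ge1}$ for $i\gg0$. Thus $(T_i')$ is bounded, and Lemma \ref{translate}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{max}(2)]
Let $f_1,f_2\in\n^3$ and put $A_1=Q/(f_1,f_2)$. Let $x_1,\dots,x_e$ be a regular system of parameters of $Q$. Let $P$ be the resolution of $Q/\n^2$ obtained by base change from the Eagon--Northcott resolution of $\Z[x]/(x)^2$. Its first differential is quadratic in the $x_j$, and the others are linear.

Apply \ref{shamash} to $P$ over $A_1$. Shamash's theorem \cite[3.3.5]{Av} says that dividing a local ring by a regular element in the product of the maximal ideal and the annihilator of a module multiplies the Poincar\'e series of that module by $(1-z^2)^{-1}$. Applying it twice shows that our $A_1$-resolution is minimal. Tensoring with $A$ gives a minimal complex $D=P\otimes_Q\Gamma$, where $\Gamma$ now involves only $t_1$ and $t_2$. It has bounded homology, since $A$ has finite projective dimension over $A_1$.

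Let $X=\Proj\R$, so that $\Oc(1)=\m\Oc$, and let $Y=Y_\m$ be the divisor with this ideal sheaf. For a minimal complex $C$ over $A$, the entries of the differential are sections of $\Oc(1)$. So they define a complex of sheaves $C'$ with $C_i'=C_i\otimes\Oc(-i)$.

\emph{Step 1: the homology of $D'$.} The complex
\[ \cdots\to P_2\otimes\Oc(-2)\to P_1\otimes\Oc(-1)\to\Oc(1)\to0 \]
is the pullback of a locally split exact complex on $\Pb^{e-1}_\Z$, so it is exact. Hence the only homology of $(P\otimes_QA)'$ is $\Oc/\Oc(1)=\Oc_Y$, in degree $0$. Projection onto $P_0$ gives a chain map from $D'$ to the complex with zero differential having $\Gamma_a\otimes\Oc_Y(-2a)$ in degree $2a$ and $0$ in odd degrees. Filtering by the degree in $\Gamma$ shows that this map is a quasi-isomorphism. It commutes with $t_1$ and $t_2$.

\emph{Step 2: the module.} Since $d\ge2$, there is an irreducible curve $Y_1\subseteq Y$. Choose $\ell_1,\ell_2\in\m$ which, as sections of $\Oc(1)$, have no common zero on $Y_1$. Let $C$ be the cone of $g=\ell_1t_1+\ell_2t_2$ on $D$:
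\[ C_i=D_i\oplus D_{i-1},\qquad\partial(v,v')=(\partial v,\,gv-\partial v'). \]
This is a minimal complex with bounded homology. So for large $j$ the module $M=\coker(C_{j+1}\to C_j)$ is MCM, with minimal resolution $C_{\ge j}$.

Let $\mathcal Z_i$ be the kernel of $C_i\otimes\Oc\to C_{i-1}\otimes\Oc$. The sheaf of cycles of $C'$ in degree $i$ is $\mathcal Z_i(-i)$. Consider the long exact homology sequence of the projection $C'\to D'$. By Step 1, it shows that $\mathcal Z_{2a}$ maps onto
\[ \mathcal K_a=\ker\bigl(g\colon\Gamma_a\otimes\Oc_Y\to\Gamma_{a-1}\otimes\Oc_Y(1)\bigr). \]
At each point of $Y_1$ the map $g$ is dual to multiplication by a nonzero linear form in $k[t_1,t_2]$, so it is surjective. The two bundles have ranks $a+1$ and $a$. Thus $\mathcal K_a$ is a line bundle near $Y_1$, and taking determinants gives $\mathcal K_a|_{Y_1}\cong\Oc_{Y_1}(-a)$.

If (AR) held for $M$ with the integer $h$, then $\mathcal Z_i(h)$ would be generated by global sections for all $i>j$. So would $\Oc_{Y_1}(h-a)$ for all large $a$. This is impossible for $a>h$.
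\end{proof}

The last assertion of Theorem \ref{max} follows, because for a strict complete intersection the $f_j$ can be chosen so that their initial forms are the minimal relations of $G_\m(A)$.

\section{Proof of Theorem \ref{parity}}

Let $d\ge3$ and put
\[ Q=k[[x_1,x_2,y_1,\dots,y_d]],\qquad A=Q/(x_1y_1+x_2y_2,\ x_1y_2+x_2y_3). \]
This is a complete intersection of dimension $d$, and $M=Q/(x_1,x_2)$ is an MCM $A$-module.

\begin{lemma}\label{oneparity}
For $j=0,1$ there is an $A$-module $N_j$ of finite length such that, for $i\gg0$, the module $\Ext_A^i(M,N_j)$ is $k$ if $i\equiv j\pmod2$ and is zero otherwise.
\end{lemma}

\begin{proof}
Put $L=Q/(y_1,\dots,y_d)$. In \ref{shamash} take for $P$ the Koszul complex on $x_1,x_2$. For $|\alpha|=1$ the $\sigma_\alpha$ can be taken to be exterior multiplications with entries among the $y_j$, and for $|\alpha|>1$ they are zero. Hence $\Ext_A^*(M,L)$ is a free $k[t_1,t_2]$-module of rank one, generated in degree $2$. Let $L'$ be the cone of $t_1\colon L\to L[2]$. For $i\gg0$, $\Ext^i_A(M,L')$ is $k$ if $i$ is even and zero if $i$ is odd.

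We work in the singularity category $\mathsf S$ of $A$, the bounded derived category modulo perfect complexes; see \cite{Bu}. Given a complex $X$, there is $j_0$ such that $\Ext_A^j(X,N)\to\Hom_{\mathsf S}(X,N[j])$ is bijective for all finitely generated modules $N$ and all $j\ge j_0$. Let $\mathsf D$ be the class of objects of $\mathsf S$ isomorphic to a complex whose total homology has finite length.

Such a complex is quasi-isomorphic to a bounded complex over $A/\fw$, for some parameter ideal $\fw$. Take syzygies over $A/\fw$, which is perfect over $A$. This shows that, for every large $j$, an object of $\mathsf D$ is isomorphic to $N[j]$ for some module $N$ of finite length. So it suffices to prove that $L'\in\mathsf D$. It also shows that each morphism between objects of $\mathsf D$ is represented in the derived category by a map of complexes with finite length homology. Thus $\mathsf D$ is closed under cones.

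The matrix $\left(\begin{smallmatrix}x_1&x_2&0\\0&x_1&x_2\end{smallmatrix}\right)$ has rank two unless $x_1=x_2=0$. So $A_{\mathfrak p}$ is regular for every non-maximal prime $\mathfrak p$ in the support of $L$. Therefore $\Hom_{\mathsf S}(L,L)$ is killed by $x_1^e$ and $x_2^e$ for some $e$. It follows that in $\mathsf S$
\[ L/(x_1^e,x_2^e)L\cong L\oplus L[1]^2\oplus L[2], \]
and this object lies in $\mathsf D$. The idempotent that kills the first summand and fixes the others has cone $L\oplus L[1]$, so $L\oplus L[1]\in\mathsf D$. Finally, $L'$ is the cone of
\[ t_1\oplus1\colon L\oplus L[1]\to L[2]\oplus L[1], \]
whose source and target lie in $\mathsf D$.
\end{proof}

The last step is an instance of Thomason's classification of dense subcategories \cite{T}. The idea of obtaining unusual modules of finite length from $K$-theory goes back to the explanation by Roberts and Srinivas \cite{RS} of the example of Dutta, Hochster and McLaughlin \cite{DHM}. The modules $N_j$ cannot be graded, by \cite[Theorem 1]{JST}.

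\begin{proof}[Proof of Theorem \ref{parity}]
In \ref{setB} choose $\fw$ to kill $N_0$ and $N_1$. Given $(a_0,a_1)$, put
\[ U=N_0[X_1,\dots,X_{a_0+1}]\oplus N_1[X_1,\dots,X_{a_1+1}]. \]
Here the remaining variables act as zero, and a summand is omitted if $a_j=-\infty$. Let $I$ be the ideal of Proposition \ref{realize}. For $i,n\ge1$,
\[ \Ext^i_A(M,A/I^n)\cong\Ext_A^{i+1}(M,I^n)\cong\Ext_A^i(M,U_{mn+m_0}). \]
For large $i\equiv j\pmod 2$ and large $n$, this module has length $\binom{mn+m_0+a_j}{a_j}$, or is zero if $a_j=-\infty$. So $r_j^I(M)=a_j$.
\end{proof}

\section{Examples}

\begin{example}
Let $A=k[[x,y,z,w]]/(z^2,w^2)$ and
\[ I=(x^8,\ x^4y^4,\ y^8,\ x^7y^3z+x^3y^7w). \]
This is the ideal built in the proof of Proposition \ref{realize} from $\fw=(x,y)$, $s=0$, $m=2$ and $U'=(X_1z+X_2w)B$. The sheaf of $U'$ is flat over $\Pb^1$, with fiber $\ov A/(\lambda z-\mu w)$ at $(\lambda:\mu)$. By \ref{AB}(b), the variety of this fiber consists of the points $a$ for which $\lambda z-\mu w$ divides $a_1z^2+a_2w^2$. By Lemma \ref{fiber}, $W_I(k)$ is the graph of the map $(\lambda:\mu)\mapsto(\lambda^2:-\mu^2)$. So (R) and (AR) fail for the pair $(I,k)$. In contrast, they hold for $(\m,M)$ for every $M$, by Theorem \ref{max}(1).
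\end{example}

\begin{example}\label{hilb}
Let $e_j^I$ denote the $j$th Hilbert coefficient. Puthenpurakal and Sahoo \cite[Question 1.1(a)]{PS} ask whether, for MCM modules, $i\mapsto e_j^I(M_i)$ is always of quasi-polynomial type with period $2$ and degree at most $\cx M-1$. They record that this is known for $j\le2$ and open for $j\ge3$. The answer is negative for every $j\ge3$.

Let $d\ge3$, let $A=k[[w_1,\dots,w_d,z_1,z_2]]/(z_1^2,z_2^2)$ and let $M=A/(z_1,z_2)$. Then $F_i$ has rank $i+1$, so $\cx M=2$. Put $g=X_1t_1+X_2t_2$ and let $I$ be the ideal attached to $U=k[X]\kos g$.

We have $\Tor^A(M,-)=\Tor^{\ov A}(k,-)$ on $\ov A$-modules. As a $k[t]$-module, $\Tor^{\ov A}(k,k)$ is a sum of copies of $\Gamma\otimes k$, two in each parity. The map
\[ g\colon\Gamma_a\otimes k[X](-1)\to\Gamma_{a-1}\otimes k[X] \]
has kernel $k[X](-a-1)$. The Hilbert polynomials of its kernel and cokernel differ by a polynomial with coefficients $O(a)$. For large $i$, the module $\Tor_i^A(M,U)$ is filtered by two such kernels and two such cokernels. So its Hilbert polynomial is a sum of four terms $\binom{n-a+d-1}{d-1}$ with $a=i/2+O(1)$, plus a polynomial with coefficients $O(i)$. For $3\le j\le d$, its coefficient of $n^{d-j}$ is therefore asymptotic to a nonzero multiple of $i^{j-1}$.

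On the other hand, for $i\ge2$ and $n\ge1$,
\[ \ell(M_i/I^nM_i)+\ell(M_{i+1}/I^nM_{i+1})-(i+1)\ell(A/I^n)=\ell\bigl(\Tor^A_{i+1}(M,U_{mn+m_0})\bigr), \]
since both sides equal the length of $\Tor_i^A(M,I^n)$. Comparing coefficients, we see that $e_j^I(M_i)+e_j^I(M_{i+1})$ is asymptotic to a nonzero multiple of $i^{j-1}$ for $3\le j\le d$. So $e_j^I(M_i)$ is not $O(i)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AHS} I.~M. Aberbach, A.~Hosry and J.~Striuli, \emph{Uniform Artin--Rees bounds for syzygies}, Adv. Math. \textbf{285} (2015), 478--496.

\bibitem{Av} L.~L. Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem{AB} L.~L. Avramov and R.-O. Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. \textbf{142} (2000), 285--318.

\bibitem{AI} L.~L. Avramov and S.~B. Iyengar, \emph{Constructing modules with prescribed cohomological support}, Illinois J. Math. \textbf{51} (2007), 1--20.

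\bibitem{B} P.~A. Bergh, \emph{On support varieties for modules over complete intersections}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3795--3803.

\bibitem{BS} M.~P. Brodmann and R.~Y. Sharp, \emph{Local cohomology}, second edition, Cambridge University Press, 2013.

\bibitem{Bu} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{CGN} M.~Chardin, D.~Ghosh and N.~Nemati, \emph{The (ir)regularity of Tor and Ext}, arXiv:1905.02375.

\bibitem{DHM} S.~P. Dutta, M.~Hochster and J.~E. McLaughlin, \emph{Modules of finite projective dimension with negative intersection multiplicities}, Invent. Math. \textbf{79} (1985), 253--291.

\bibitem{E} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

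\bibitem{EH} D.~Eisenbud and C.~Huneke, \emph{A finiteness property of infinite resolutions}, J. Pure Appl. Algebra \textbf{201} (2005), 284--294.

\bibitem{HI} J.~Herzog and S.~Iyengar, \emph{Koszul modules}, J. Pure Appl. Algebra \textbf{201} (2005), 154--188.

\bibitem{JST} D.~A. Jorgensen, L.~M. \c Sega and P.~Thompson, \emph{Asymptotic behavior of Ext for pairs of modules of large complexity over graded complete intersections}, arXiv:2012.10670.

\bibitem{Pfg} T.~J. Puthenpurakal, \emph{On the finite generation of a family of Ext modules}, Pacific J. Math. \textbf{266} (2013), 367--389.

\bibitem{P} T.~J. Puthenpurakal, \emph{Ext functors, support varieties and Hilbert polynomials over complete intersection rings}, arXiv:2502.16494.

\bibitem{PS} T.~J. Puthenpurakal and S.~Sahoo, \emph{Asymptotic behavior of invariants of syzygies of maximal Cohen--Macaulay modules}, arXiv:2412.05860.

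\bibitem{Ri} C.~M. Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra \textbf{41} (1976), 269--302.

\bibitem{RS} P.~C. Roberts and V.~Srinivas, \emph{Modules of finite length and finite projective dimension}, Invent. Math. \textbf{151} (2003), 1--27.

\bibitem{T} R.~W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997), 1--27.

\end{thebibliography}

\end{document}
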